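\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newenvironment{proof}{\par{\it Proof. }}{\hfill{\it Q.E.D.}\par\vskip3pt}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\cov}{\mathop{\mathrm{cov}}}
\newcommand{\vol}{\mathop{\mathrm{vol}}}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\F}{\mathcal{F}}

\title{Linear Independence of Characters\\ on Subvarieties of Algebraic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $C\subset(\C^*)^r$ be a curve lying in no translate of a proper
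subtorus. We prove that the characters of length at most $D$ in any
subgroup of $\Z^r$ are linearly independent on $C$, provided that their
number is at most a constant times $D$. This is sharp up to the constant.
For such families it gives a linear bound in place of the quadratic bound
of Brownawell--Masser and Voloch. As an application we find the order of
the degrees of the equations of the coordinate-wise $k$-th power of a
variety of dimension $d\le r/2$ in general position in $\P^r$: it is
$k^{d/(r-d)}$.
\end{abstract}

\section{Introduction and main result}

Let $r\ge2$ and let $C\subset(\C^*)^r$ be an irreducible algebraic curve.
We call $C$ {\it generating} if no translate of a proper algebraic subgroup
contains it. For $\alpha\in\Z^r$ we write $x^\alpha$ for the corresponding
character and $|\alpha|$ for the Euclidean length. For a subgroup
$\Lambda\subset\Z^r$ we put
$$
N_\Lambda(D)=\#\{\alpha\in\Lambda:\ |\alpha|\le D\}.
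$$

The characters are $S$-units on the smooth completion of $C$, where $S$ is
the set of points at infinity. By Brownawell--Masser \cite{bm} and Voloch
\cite{vo}, a minimal linear relation among $n$ non-proportional $S$-units on
a curve of genus $g$ has height
\begin{equation}\label{bm}
H\le\binom{n-1}{2}(2g-2+\#S)
\end{equation}
(see \cite{gr} for a recent treatment). The quadratic factor comes from a
Wronskian. It is expected that the truth is linear in $n$; cf.\
Browkin--Brzezi\'nski \cite{bb}, and also \cite{cgkps}, \cite{ks} for the
related bounds on multiplicities.

In the opposite direction, counting poles shows that the $x^\alpha$ with
$|\alpha|\le D$ span a space of dimension $O(D)$ on $C$. Hence a relation
must occur once $N_\Lambda(D)/D$ is large. We are concerned with the converse.

\smallskip
{\it Problem.} Does a relation on $C$ among the characters $x^\alpha$,
$\alpha\in\Lambda$, $|\alpha|\le D$, exist only when this count forces
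one, up to a constant factor?
\smallskip

The basic case is $\Lambda=k\Z^r$. Then the Problem asks for the least degree
$\omega([k]C)$ of a hypersurface containing the image of $C$ under the
coordinate-wise $k$-th power map $[k]$, that is, for the obstruction index
of $[k]C$ in the sense of Amoroso--David \cite{ad}. The count gives
$\omega([k]C)\ll k^{1/(r-1)}$, whereas \eqref{bm} gives only
$\omega([k]C)\gg k^{1/(2r-1)}$. The answer is affirmative, uniformly in
$\Lambda$.

\medskip\noindent
{\bf Main Theorem }
{\it Let $C\subset(\C^*)^r$ be a generating curve. There is a constant
$c>0$, depending only on $C$, with the following property. If
$\Lambda\subset\Z^r$ is a subgroup and $D>0$ satisfies
$$
N_\Lambda(D)\le cD,
$$
then the characters $x^\alpha$ with $\alpha\in\Lambda$ and $|\alpha|\le D$
are linearly independent on $C$.}

\begin{cor}\label{cor1}
For a generating curve $C\subset(\C^*)^r$ we have
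$\omega([k]C)\asymp k^{1/(r-1)}$.
\end{cor}

Coordinate-wise powers of projective varieties were studied by
Dey--G\"orlach--Kaihnsa \cite{dgk}. They found the degree in general, and
the equations for hypersurfaces and for squares of certain linear spaces.
In \S5 we determine the Hilbert function and the degrees of the equations,
up to constants independent of $k$, for all generating curves and for all
varieties of dimension at most $r/2$ in general position.

The proof uses no Wronskians. A vanishing sum has no dominant term. This
forces the logarithm of the sum of the absolute values of its terms to have
a large Laplacian wherever their logarithmic derivatives are far apart. The
nondivergence theorem of Kleinbock--Margulis shows that they are far apart
on a set of large measure.

We do not obtain a linear bound for relations with arbitrary support, and
our constants depend on the curve. In \S6 we say what remains open.

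\section{Notation and preparation}

We write $|\cdot|$ for the Euclidean or Hermitian norm, $\vol$ for Lebesgue
measure, and $\alpha\cdot\ell=\sum\alpha_j\ell_j$. By a {\it lattice} we mean
a discrete subgroup, of any rank, of a Euclidean space. For a lattice
$\Lambda$ we denote by $\cov(\Lambda)$ its covolume in its linear span, and
by $\lambda(\Lambda)$ the length of a shortest non-zero vector. We define
$N_\Lambda(D)$ as in \S1.

The first lemma is Blichfeldt's principle.

\begin{lem}\label{blich}
There is $\kappa=\kappa(r)>0$ such that for every lattice
$\Lambda\subset\R^r$, every subgroup $\Gamma\subset\Lambda$ of rank $j\ge1$
and every $D>0$
$$
\cov(\Gamma)\ge\kappa\,\frac{D^j}{N_\Lambda(D)},\qquad
\cov(\Gamma)\ge\kappa\,\lambda(\Lambda)^j .
$$
\end{lem}
\begin{proof}
Let $U$ be a ball of radius $D/2$ in the span of $\Gamma$. By averaging, some
translate of $U$ contains at least $\vol(U)/\cov(\Gamma)$ points of $\Gamma$.
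Subtracting one of these points from all of them gives the first inequality.
The second follows on letting $D$ increase to $\lambda(\Lambda)$.
\end{proof}

Following \cite{km}, a function $f$ on an open set $U\subset\R^m$ is called
{\it $(A,a)$-good} if
$$
\vol\{z\in B:\ |f(z)|<\epsilon\sup\nolimits_B|f|\}\le A\epsilon^a\vol(B)
$$
for all balls $B\subset U$ and all $\epsilon>0$. We need the next two results.

\begin{thm}\label{good}
{\rm (\cite{km} Proposition 3.4, \cite{bkm} Corollary 3.5)}
Let $\mathcal P$ be a finite-dimensional vector space of real analytic
functions near $0\in\R^m$. There are a neighbourhood $U$ of $0$ and constants
$A,a>0$ such that every element of $\mathcal P$ is $(A,a)$-good on $U$.
\end{thm}

\begin{thm}\label{nondiv}
{\rm (\cite{km} Theorem 5.2, in the form of \cite{bkm} Theorem 6.2)}
Let $\Lambda$ be a lattice of rank at most $r$ in a Euclidean space $W$. Let
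$B\subset\R^m$ be a ball, $\tilde B$ the concentric ball of $3^r$ times the
radius, and $\Phi:\tilde B\to GL(W)$ a continuous map. Let $0<\rho\le1/r$.
Assume that for every non-zero subgroup $\Gamma\subset\Lambda$ the function
$z\mapsto\cov(\Phi(z)\Gamma)$ is $(A,a)$-good on $\tilde B$ and exceeds $\rho$
somewhere on $B$. Then for $0<\epsilon\le\rho$
$$
\vol\{z\in B:\ \lambda(\Phi(z)\Lambda)<\epsilon\}
\le A'(\epsilon/\rho)^a\vol(B),
$$
where $A'$ depends only on $A$, $m$ and $r$.
\end{thm}

For a projective variety $Y$ we denote by $h_Y$ its Hilbert function. The
following bound is classical, and is used only in \S5.

\begin{lem}\label{cast}
If $Y\subset\P^N$ is irreducible of dimension $m\ge1$ and lies in no
hyperplane, then $h_Y(t)\ge(N+1-m)\,t^m/m!$ for $t\ge1$.
\end{lem}
\begin{proof}
The section of $Y$ by $m$ general hyperplanes spans $\P^{N-m}$
(\cite{ha} Proposition 18.10). Its Hilbert function is therefore at least
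$N+1-m$ in positive degrees. For a general hyperplane $L$ one has
$h_Y(t)-h_Y(t-1)\ge h_{Y\cap L}(t)$. Summing $m$ times, we get
$h_Y(t)\ge(N+1-m)\binom{t+m-1}{m}$.
\end{proof}

\section{Separation of the exponents}

\subsection{Two inequalities for vanishing sums}

If $\sum u_j=0$, then the weights $p_j=|u_j|/\sum_i|u_i|$ are all at most
$1/2$; in the terminology of Purbhoo \cite{pu}, the sum is not lopsided.
Consequently
\begin{equation}\label{half}
\sum_{i\ne j}p_ip_j=1-\sum_jp_j^2\ge\frac12 .
\end{equation}
We combine this with the classical formula expressing the Laplacian of a
logarithmic sum as a variance. For a holomorphic function $f$ on a domain in
$\C^d$ we put $\nabla f=(\partial f/\partial z_1,\dots,\partial f/\partial z_d)$.

\begin{lem}\label{lap}
Let $f_1,\dots,f_n$ be holomorphic near the closure of a ball $B\subset\C^d$,
with $|\nabla f_j|\le G$ on $B$. If $\sum e^{f_j}=0$, then
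$$
\int_B\min_{i\ne j}|\nabla f_i-\nabla f_j|^2\le4\,\mathrm{area}(\partial B)\,G .
$$
\end{lem}
\begin{proof}
Put $v=\log\sum e^{\Re f_j}$ and $p_j=e^{\Re f_j-v}$. The real gradient of
$\Re f$ has length $|\nabla f|$, and $\Re f$ is harmonic. Differentiating twice
and using \eqref{half}, we find
$$
\Delta v=\frac12\sum_{i,j}p_ip_j|\nabla f_i-\nabla f_j|^2
\ge\frac14\min_{i\ne j}|\nabla f_i-\nabla f_j|^2 .
$$
The gradient of $v$ is a convex combination of the gradients of the $\Re f_j$,
so it has length at most $G$. The divergence theorem gives the assertion.
\end{proof}

The next lemma is a discrete analogue. It allows coefficients of arbitrary
size, as long as their absolute values are periodic.

\begin{lem}\label{disc}
Let $Q\subset\C$ be a closed square of side $\sigma$ with sides parallel to the
axes. Let $0<h\le\sigma$ and $Q^*=\bigcup_{|t|\le h}(Q+it)$. Let
$f_1,\dots,f_n$ be holomorphic near $Q^*$, with $|f_j'|,|f_j''|\le G$ on $Q^*$.
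Let $P_1,\dots,P_n$ be non-zero entire functions such that
$$
|P_j(\xi+ih)|=|P_j(\xi)|,\qquad \sum_jP_je^{f_j}=0 .
$$
Suppose that $\min_{i\ne j}|\Im(f_i'-f_j')|\ge\theta>0$ on a subset of $Q$ of
measure at least $\sigma^2/2$. Then
$$
\theta\le2\Bigl(1+\frac2\sigma\Bigr)Gh+\frac2h .
$$
\end{lem}
\begin{proof}
We disregard the finitely many common zeros of the $P_j$ in $Q^*$. Put
$v=\log\sum|P_j|e^{\Re f_j}$ and $p_j=|P_j|e^{\Re f_j-v}$. By periodicity, for
$\xi\in Q$
$$
v(\xi\pm ih)-v(\xi)=\log\sum_jp_j(\xi)\,
e^{\Re f_j(\xi\pm ih)-\Re f_j(\xi)} .
$$
The exponent has absolute value at most $Gh$, and it differs from
$\mp h\Im f_j'(\xi)$ by at most $Gh^2/2$. Hence the function
$\varphi(\xi)=v(\xi+ih)-v(\xi)$ satisfies $|\varphi|\le Gh$ on $Q\cup(Q-ih)$,
and on $Q$
$$
\varphi(\xi)-\varphi(\xi-ih)\ge
\log\sum_{i,j}p_ip_j\cosh\bigl(h\Im(f_i'-f_j')\bigr)-Gh^2 .
$$
The logarithm on the right is non-negative. On the given subset, by
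\eqref{half}, it is at least
$$
\log\frac{1+\cosh h\theta}{2}\ge h\theta-\log4\ge h\theta-2 .
$$
The integral of the left side over $Q$ is at most $2\sigma h\cdot Gh$, because
the symmetric difference of $Q$ and $Q-ih$ has area $2\sigma h$. Therefore
$$
\frac{\sigma^2}{2}(h\theta-2)\le(\sigma^2+2\sigma)Gh^2 ,
$$
which is the claimed inequality.
\end{proof}

\subsection{Nondegenerate germs}

Let $\ell=(\ell_1,\dots,\ell_r)$ be holomorphic on a ball about $0\in\C^d$.
For each $z$ we have the $\R$-linear map
\begin{equation}\label{Tz}
T(z):\R^r\to\C^d=\R^{2d},\qquad T(z)\alpha=\nabla(\alpha\cdot\ell)(z).
\end{equation}
We say that $\ell$ is {\it nondegenerate} if for every subspace
$S\subset\R^r$ of dimension $\min(r,2d)$ there is a point $z$ at which
$T(z)|_S$ is injective. By real analyticity such points are then dense.

An irreducible variety $V\subset(\C^*)^r$ of dimension $d$, $1\le d<r$, is
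called {\it nondegenerate} if $\ell=(\log x_1,\dots,\log x_r)$ is nondegenerate
in local coordinates at a smooth point. Since the smooth locus $V_0$ is
connected, the choice of the point is irrelevant.

Let $X$ be the closure of $V$ in $\P^r$. We say that $X$ is {\it in general
position} if for every $I\subset\{1,\dots,r\}$ with $\#I=d$ there is a smooth
point $p_I\in X\cap\C^r$ such that
\begin{itemize}
\item the $x_i$, $i\in I$, vanish at $p_I$ and are local coordinates on $X$ there,
\item the $x_j$, $j\notin I$, do not vanish at $p_I$.
\end{itemize}
By Bertini's theorem, a general projective transform of any variety is in
general position.

\begin{lem}\label{nondeg}
{\rm (i)} A generating curve is nondegenerate.

{\rm (ii)} If $X$ is in general position, then $V$ is nondegenerate.
\end{lem}
\begin{proof}
For $\alpha\in\R^r$ put $\omega_\alpha=\sum\alpha_j\,dx_j/x_j$, regarded as a
form on $V_0$.

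(i) Suppose that $\omega_\alpha=0$ with $\alpha\ne0$. Taking residues, we get
$\sum\alpha_j\ord_px_j=0$ at every point $p$ of the smooth completion. This
system has integer coefficients, so it has a non-zero integer solution $m$.
Then $x^m$ is constant on the curve, which is excluded.

Now let $\alpha,\beta\in\R^r$ be linearly independent. If $\omega_\alpha$ and
$\omega_\beta$ were $\R$-dependent at every point, the meromorphic function
$\omega_\alpha/\omega_\beta$ would be real-valued. It would then be a real
constant $t$, and $\omega_{\alpha-t\beta}=0$, a contradiction.

(ii) We pass to the product of $V_0$ with its conjugate manifold
$\overline{V_0}$, as is done for amoebas in \cite{dry}. Let
$\alpha_1,\dots,\alpha_q$ be a basis of $S$, where $q=\min(r,2d)$. Let
$Z\subset V_0\times\overline{V_0}$ be the analytic set of the points $(x,y)$ at
which the $q$ vectors
$$
\bigl(\omega_{\alpha_m}(x),\ \overline{\omega_{\alpha_m}(y)}\bigr)
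$$
are $\C$-dependent. A point $(x,x)$ lies in $Z$ if and only if the
$\omega_{\alpha_m}(x)$ are $\R$-dependent. The diagonal is totally real of
maximal dimension. So if $Z$ contained it, $Z$ would be the whole product.

Choose $I$ and $J$ of cardinality $d$ such that $S\to\R^{I\cup J}$ is injective.
As $x\to p_I$, the coordinates of $\omega_\alpha(x)$ in the basis
$(dx_i/x_i)_{i\in I}$ tend to $(\alpha_i)_{i\in I}$. The same holds for
$y\to p_J$. The limits of the $q$ vectors are therefore independent, and
$(x,y)\notin Z$ for $(x,y)$ near $(p_I,p_J)$.
\end{proof}

\subsection{The separation estimate}

Theorem \ref{nondiv} was applied to complex analytic manifolds by Kleinbock
\cite{kl}. We need a version of that argument which is uniform in the lattice.

\begin{prop}\label{sep}
Let $\F$ be a finite-dimensional vector space of real analytic functions near
$0\in\R^m$. There is an arbitrarily small ball $B$ about $0$ such that for all
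$\eta,\delta>0$ there is a constant $K\ge1$ with the following property.

Let $E\subset\R^r$ be a subspace, and let $T(z):E\to\R^s$ be a family of linear
maps with matrix coefficients in $\F$. Let $\Lambda\subset E$ be a lattice and
let $D,\theta>0$. Put $q(j)=\min(j,s)$, and assume that
\begin{enumerate}
\item[{\rm (a)}]
$\sup_{z\in B}\bigl\|\bigwedge^{q(j)}(T(z)|_S)\bigr\|\ge\eta$ for every
subspace $S\subset E$ of dimension $j\ge1$;
\item[{\rm (b)}]
$\cov(\Gamma)\ge KD^{j-q(j)}\theta^{q(j)}$ for every subgroup
$\Gamma\subset\Lambda$ of rank $j\ge1$.
\end{enumerate}
Then outside a subset of $B$ of measure at most $\delta\vol(B)$ we have
$$
|T(z)\alpha|>\theta\qquad\text{for all }\alpha\in\Lambda\text{ with }
0<|\alpha|\le2D .
$$
\end{prop}
\begin{proof}
Let $\mathcal P$ be the space of polynomials of degree at most $2r$ in the
elements of $\F$. By Theorem \ref{good} we can choose $B$ so that all elements of
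$\mathcal P$ are $(A,a)$-good on $\tilde B$. The square roots of the
non-negative ones are then $(A,2a)$-good. Put $\rho=1/r$, choose
$\epsilon\le\rho$ with $A'(\epsilon/\rho)^{2a}\le\delta$, and choose $K\ge1$ with
$K(\epsilon/4)^r\eta>\rho$.

Put $u=\epsilon/(4D)$ and $w=\epsilon/(2\theta)$. We regard $\Lambda$ as a
lattice in $W=E\oplus\R^s$ and define
$$
\Phi(z)(\alpha,y)=\bigl(u\alpha,\ w(y+T(z)\alpha)\bigr).
$$
Let $\Gamma\subset\Lambda$ have rank $j\ge1$ and span $S$. With
$T_S=T(z)|_S$ and $q=q(j)$ we have
$$
\cov(\Phi(z)\Gamma)^2=\cov(\Gamma)^2\det(u^2\,\mathrm{id}+w^2T_S^*T_S).
$$
This function belongs to $\mathcal P$. Expanding the determinant and using (b),
we obtain
$$
\cov(\Phi(z)\Gamma)\ge\cov(\Gamma)\,u^{j-q}w^q\bigl\|\textstyle\bigwedge^qT_S\bigr\|
\ge K(\epsilon/4)^r\bigl\|\textstyle\bigwedge^qT_S\bigr\| .
$$
By (a) this exceeds $\rho$ somewhere on $B$. Thus Theorem \ref{nondiv} gives
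$\lambda(\Phi(z)\Lambda)\ge\epsilon$ outside a set of measure at most
$\delta\vol(B)$. Finally, if $|\alpha|\le2D$ and $|T(z)\alpha|\le\theta$, then
$|\Phi(z)(\alpha,0)|\le\epsilon/\sqrt2<\epsilon$.
\end{proof}

\section{Proof of the Main Theorem}

The argument is local and does not use that the exponents are integers. We
first treat lattices without short vectors, in any dimension.

\begin{thm}\label{long}
Let $\ell:(\C^d,0)\to\C^r$ be a nondegenerate germ. There is $c_1>0$ such that
for every lattice $\Lambda\subset\R^r$ and every $D>0$ with
$$
N_\Lambda(D)\le c_1D^d,\qquad\lambda(\Lambda)\ge\sqrt D/c_1,
$$
the functions $e^{\alpha\cdot\ell}$, $\alpha\in\Lambda$, $|\alpha|\le D$, are
linearly independent.
\end{thm}
\begin{proof}
Let $T(z)$ be given by \eqref{Tz}, let $\F$ be the span of its matrix
coefficients, and take $B$ from Proposition \ref{sep}. By nondegeneracy the
supremum in (a) is positive for every $S$. It is a continuous function of $S$
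on a compact Grassmannian, so (a) holds with some $\eta>0$. Take $K$ for this
$\eta$ and $\delta=1/2$.

Put $L=\sup_B\|T(z)\|$, and choose $M\ge1$ with
\begin{equation}\label{M}
M^2\vol(B)>8\,\mathrm{area}(\partial B)\,L .
\end{equation}
Put $\theta=M\sqrt D$. We check (b), with $s=2d$, by means of Lemma \ref{blich}.
If $c_1$ is small enough in terms of $\kappa$, $K$, $M$, $r$ and $d$, then for a
subgroup $\Gamma$ of rank $j$
\begin{align*}
\cov(\Gamma)&\ge\kappa c_1^{-j}D^{j/2}\ge K\theta^j &&(j\le2d),\\
\cov(\Gamma)&\ge\kappa c_1^{-1}D^{j-d}\ge KD^{j-2d}\theta^{2d} &&(j>2d).
\end{align*}

Suppose that $\sum_{j=1}^nc_je^{\alpha_j\cdot\ell}=0$, with non-zero $c_j$ and
distinct $\alpha_j\in\Lambda$ of length at most $D$. Put
$f_j=\log c_j+\alpha_j\cdot\ell$. Then $|\nabla f_j|\le LD$ on $B$. By
Proposition \ref{sep}, $\min_{i\ne j}|\nabla f_i-\nabla f_j|>\theta$ on at least
half of $B$. Lemma \ref{lap} now gives
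$$
\tfrac12\vol(B)\,M^2D\le4\,\mathrm{area}(\partial B)\,LD,
$$
contrary to \eqref{M}.
\end{proof}

For curves the condition on $\lambda(\Lambda)$ can be removed.

\begin{thm}\label{germ}
Let $\ell:(\C,0)\to\C^r$ be a nondegenerate germ, $r\ge2$. There is $c>0$ such
that for every lattice $\Lambda\subset\R^r$ and every $D>0$ with
$N_\Lambda(D)\le cD$, the functions $e^{\alpha\cdot\ell}$, $\alpha\in\Lambda$,
$|\alpha|\le D$, are linearly independent.
\end{thm}
\begin{proof}
We take $c\le c_1$. By Theorem \ref{long} we may assume that a shortest non-zero
vector $\beta\in\Lambda$ has length $b<\sqrt D/c_1$. Put $e=\beta/b$ and
$h=2\pi/b$. This assumption and Lemma \ref{blich} give
\begin{equation}\label{bh}
Dh^2>c_1^2,\qquad b\ge\kappa/c .
\end{equation}
We shall collect the terms that differ by a power of $e^{\beta\cdot\ell}$ and
apply Lemma \ref{disc}. All constants chosen below depend only on $\ell$.

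\smallskip
(1) {\it A coordinate adapted to $\beta$.}
Let $\F$ be the real span of the real and imaginary parts of the functions
$\ell_i'\overline{\ell_j'}$. Let $B=\{|z|<R\}$ be given by Proposition \ref{sep},
and let $L$ be a bound for $|\ell'|$ and $|\ell''|$ on $B$. By nondegeneracy and
compactness of the unit sphere there is $\mu>0$, independent of $e$, such that
$|e\cdot\ell'(z_e)|\ge\mu$ at some point $z_e$ with $|z_e|\le R/2$.

Put $\rho_0=\min(R/2,\mu/(2L))$. On the disc $|z-z_e|<\rho_0$ the derivative of
$\xi=e\cdot\ell$ differs from its value at $z_e$ by at most $\mu/2$. So $\xi$ is
injective there, and the image contains the disc of radius $\mu\rho_0/2$ about
$\xi(z_e)$. Let $\psi$ be the inverse function.

Put $\sigma=\mu\rho_0/4$, and let $Q$ be the square of side $\sigma$ centred at
$\xi(z_e)$. By \eqref{bh} we have $h\le\sigma$ if $c$ is small, and then $\psi$ is
defined near $Q^*$. Since $|\psi'|\le2/\mu$, the first two derivatives of
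$\ell\circ\psi$ are bounded on $Q^*$ by a constant $L_1$.

We fix $M_1$ with
\begin{equation}\label{M1}
\frac{M_1}{2\pi}>2\Bigl(1+\frac2\sigma\Bigr)L_1+\frac{2}{c_1^2},
\end{equation}
and put $\theta=M_1D/b=M_1Dh/(2\pi)$.

\smallskip
(2) {\it Separation transverse to $\beta$.}
Let $\pi_e$ be the orthogonal projection onto $e^\perp$. Then
$\Lambda'=\pi_e(\Lambda)$ is a lattice, and $\Lambda\cap\ker\pi_e=\Z\beta$.
Define $T_e(z):e^\perp\to\R$ by
$$
T_e(z)\gamma=\Im\bigl((\gamma\cdot\ell'(z))\,\overline{e\cdot\ell'(z)}\bigr).
$$
Its matrix coefficients lie in $\F$. For each orthonormal pair $(e,\gamma)$ the
function $T_e(z)\gamma$ is not identically zero, by nondegeneracy. These pairs form
a compact set, so (a) holds, with $s=1$, for some $\eta$ independent of $e$. Take
$K$ for this $\eta$ and $\delta=\sigma^2/(2L^2\vol(B))$.

Let $\Gamma'\subset\Lambda'$ have rank $j\ge1$. Its preimage $\Gamma$ in $\Lambda$
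has rank $j+1$, and $\cov(\Gamma)=b\cov(\Gamma')$. If $c\le\kappa/(KL^2M_1)$, then
Lemma \ref{blich} gives
$$
\cov(\Gamma')\ge\frac{\kappa D^j}{cb}\ge KD^{j-1}\cdot L^2\theta .
$$
This is (b), with $L^2\theta$ in place of $\theta$. Hence
$|T_e(z)\gamma|>L^2\theta$ for all $\gamma\in\Lambda'$ with $0<|\gamma|\le2D$,
outside a subset of $B$ of measure at most $\sigma^2/(2L^2)$.

For $\gamma\in e^\perp$ put $f_\gamma=\gamma\cdot(\ell\circ\psi)$. At $z=\psi(\xi)$
we have
$$
\Im f_\gamma'(\xi)=\Im\frac{\gamma\cdot\ell'(z)}{e\cdot\ell'(z)}
=\frac{T_e(z)\gamma}{|e\cdot\ell'(z)|^2}.
$$
Moreover $|e\cdot\ell'|\le L$, so the map $z\mapsto\xi$ multiplies areas by at most
$L^2$. It follows that on a subset of $Q$ of measure at least $\sigma^2/2$
\begin{equation}\label{gap}
|\Im f_\gamma'|\ge\theta\qquad\text{for all }\gamma\in\Lambda'\text{ with }
0<|\gamma|\le2D .
\end{equation}

\smallskip
(3) {\it The contradiction.}
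Suppose that $\sum_{\alpha\in E}c_\alpha e^{\alpha\cdot\ell}=0$, where the
$c_\alpha$ are non-zero and $E\subset\Lambda$ is a non-empty set of vectors of
length at most $D$. Since
$\alpha\cdot(\ell\circ\psi)=f_{\pi_e(\alpha)}+(\alpha\cdot e)\xi$, the relation
becomes
$$
\sum_{\gamma\in\pi_e(E)}P_\gamma\,e^{f_\gamma}=0,\qquad
P_\gamma(\xi)=\sum_{\alpha\in E,\ \pi_e(\alpha)=\gamma}
c_\alpha\exp\bigl((\alpha\cdot e)\xi\bigr).
$$
For fixed $\gamma$ the real numbers $\alpha\cdot e$ are distinct and congruent
modulo $b$. Hence $P_\gamma\ne0$ and $|P_\gamma(\xi+ih)|=|P_\gamma(\xi)|$. In
particular $\pi_e(E)$ has at least two elements.

By \eqref{gap} we may apply Lemma \ref{disc} with $G=L_1D$. Dividing its conclusion
by $Dh$ and using \eqref{bh}, we get
$$
\frac{M_1}{2\pi}\le2\Bigl(1+\frac2\sigma\Bigr)L_1+\frac{2}{Dh^2}
\le2\Bigl(1+\frac2\sigma\Bigr)L_1+\frac2{c_1^2},
$$
contrary to \eqref{M1}.
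\end{proof}

{\it Proof of the Main Theorem.} Let $\ell$ be a branch of
$(\log x_1,\dots,\log x_r)$ in a local coordinate at a smooth point of $C$. It is
nondegenerate by Lemma \ref{nondeg} (i), and $x^\alpha=e^{\alpha\cdot\ell}$. So
Theorem \ref{germ} applies. \hfill{\it Q.E.D.}

\smallskip
{\it Remark.} Put $c'=\sum_p|(\ord_px_1,\dots,\ord_px_r)|$, the sum being taken
over the smooth completion of $C$. The characters with $|\alpha|\le D$ have their
poles bounded by a common effective divisor of degree at most $c'D$. Thus any
$n>1+c'D$ of them are linearly dependent on $C$, and the Main Theorem is sharp for
every $C$ and every $\Lambda$, up to the value of $c$.

\section{Applications}

For an irreducible variety $X\subset\P^r$ we denote by $[k]X$ its image under the
finite morphism $(x_0:\cdots:x_r)\mapsto(x_0^k:\cdots:x_r^k)$, $k\ge1$. In the next
theorem the implied constants depend only on $X$.

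\begin{thm}\label{power}
Let $X\subset\P^r$ be the closure of a nondegenerate variety $V\subset(\C^*)^r$ of
dimension $d$; for example, $V$ is a generating curve, or $X$ is in general
position. Then
$$
\omega([k]X)\gg k^{\min(1,\,d/(r-d))}.
$$
If $2d\le r$, then moreover:
\begin{enumerate}
\item[{\rm (i)}] $\omega([k]X)\asymp k^{d/(r-d)}$.
\item[{\rm (ii)}] $h_{[k]X}(t)\asymp\min\{t^r,(kt)^d\}$ for all $k,t\ge1$.
\item[{\rm (iii)}] There is $t\ll k^{d/(r-d)}$ such that $[k]X$ is an irreducible
component of the common zero set of its equations of degree $t$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $Y=[k]X$. A form $F$ of degree $t\ge1$ vanishes on $Y$ if and only if
$F(1,x_1^k,\dots,x_r^k)$ vanishes on $V$. The exponents of this polynomial lie in
$\Lambda=k\Z^r$ and have length at most $D=kt$. We have $N_\Lambda(D)\le(3t)^r$ and
$\lambda(\Lambda)=k$. By Theorem \ref{long}, $F=0$ as soon as
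$$
t^{r-d}\le3^{-r}c_1k^d\qquad\text{and}\qquad t\le c_1^2k .
$$
This proves the first assertion.

Now let $2d\le r$. Substituting $k$-th powers of the coordinates, we see that
\begin{equation}\label{upper}
h_Y(t)\le h_X(kt)\ll(kt)^d\qquad(t\ge1).
\end{equation}
By the first assertion there is $c_2>0$ such that no non-zero form of degree at
most $t_0=\lfloor c_2k^{d/(r-d)}\rfloor$ vanishes on $Y$. Finitely many values of $k$
can be absorbed into the constants, so we may assume that $t_0\ge2$. Put
$N+1=\binom{t_0+r}{r}$. Then $N+1\ge2r$, and $N+1\gg t_0^r\gg(kt_0)^d$.

Let $W\supset Y$ be an irreducible subvariety of $\P^r$ of dimension $m$. Its image
under the Veronese embedding of degree $t_0$ lies in no hyperplane of $\P^N$. By
Lemma \ref{cast},
\begin{equation}\label{lower}
h_W(\nu t_0)\gg\nu^m(kt_0)^d\qquad(\nu=1,2,\dots).
\end{equation}
Take $W=Y$. Since $h_Y$ is non-decreasing, we get $h_Y(t)\gg(kt)^d$ for $t\ge t_0$.
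For $t\le t_0$ we have $h_Y(t)=\binom{t+r}{r}$. Together with \eqref{upper} this
proves (ii).

Next let $W$ be an irreducible component, containing $Y$, of the common zero set of
the forms of degree $\nu t_0$ that vanish on $Y$. Then
$h_W(\nu t_0)=h_Y(\nu t_0)$, so \eqref{upper} and \eqref{lower} give
$\nu^{m-d}\ll1$. For a sufficiently large constant $\nu$ it follows that $m=d$, that
is, $W=Y$. This proves (iii). In particular $Y$ has an equation of degree $\nu t_0$,
which proves (i).
\end{proof}

Corollary \ref{cor1} is the case $d=1$ of (i). It can be restated as a theorem of
Fermat type.

\begin{cor}\label{fermat}
Let $f_1,\dots,f_r$, $r\ge2$, be rational functions on a complex curve which are
multiplicatively independent modulo constants. Let $M_1,\dots,M_n$ be all the
monomials in the $f_j$ of degree at most $t$, where $t\ge1$. There are constants
$0<c_3<c_4$, depending only on the $f_j$, such that $M_1^k,\dots,M_n^k$ are linearly
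independent for $k\ge c_4n^{1-1/r}$ and linearly dependent for $k\le c_3n^{1-1/r}$.
\end{cor}
\begin{proof}
The closure $C$ of the image of $(f_1,\dots,f_r)$ in $(\C^*)^r$ is a generating
curve. The powers $M_j^k$ are independent exactly when $t<\omega([k]C)$. Since
$n\asymp t^r$, the assertion follows from Corollary \ref{cor1}.
\end{proof}

{\it Remark.} A minimal relation among $m\le n$ of the $M_j^k$ has height
$\gg km^{1/r}$. Hence \eqref{bm} yields independence for $k\gg n^{2-1/r}$, and
Corollary \ref{fermat} improves this by a full factor of $n$.

\smallskip
{\it Examples.} (i) Let $X\subset\P^3$ be the line $z\mapsto(1:z:z+1:z+2)$. The
rational curve $[k]X$ has degree $k$, and the least degree of a surface containing
it is $\asymp\sqrt k$.

(ii) Nondegeneracy cannot be omitted in Theorem \ref{power}. If
$C\subset(\C^*)^3$ is a generating curve and $V=C\times\C^*\subset(\C^*)^4$, then
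$d=2$ and $r=4$, but $\omega([k]V)\asymp\sqrt k$.

\section{The linear Brownawell--Masser bound}

The following is a weak form of the expected improvement of \eqref{bm}, in which the
curve is kept fixed.

\begin{conjecture}
On a generating curve $C$, a minimal linear relation among $n$ characters has height
at most $c_5n$, where $c_5$ depends only on $C$.
\end{conjecture}

The Main Theorem proves this for relations whose exponents fill a fixed proportion
of a ball in a lattice.

\begin{thm}
Let $C$ be a generating curve and $\Lambda\subset\Z^r$ a subgroup. Suppose that
$\sum_{\alpha\in E}c_\alpha x^\alpha=0$ on $C$, where the $c_\alpha$ are non-zero and
$E\subset\Lambda$ consists of $n\ge1$ vectors of length at most $D$. If
$n\ge\delta N_\Lambda(D)$ with $\delta>0$, then the height of the relation is at most
$c_5n/\delta$, where $c_5$ depends only on $C$.
\end{thm}
\begin{proof}
By the Remark in \S4 the height is at most $c'D$. By the Main Theorem,
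$cD<N_\Lambda(D)\le n/\delta$.
\end{proof}

For arbitrary $E$ the conjecture remains open. The exponents may then be too close
together for Lemma \ref{lap}, without being arranged along a lattice direction as
Lemma \ref{disc} requires.

For coordinate-wise powers the natural statement is the following.

\begin{conjecture}
If $X\subset\P^r$ is in general position and has dimension $d$, $1\le d<r$, then
$\omega([k]X)\asymp k^{d/(r-d)}$.
\end{conjecture}

Theorem \ref{power} proves this for $d\le r/2$. For hypersurfaces it follows from the
degree formula of \cite{dgk} \S2. In the range $r/2<d<r-1$ our method gives only the
lower bound $\omega([k]X)\gg k$.

\end{document}
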